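\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{mainth}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{The linearization problem for entire functions with one free singular value}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Okuyama's theorem that the rotation number of a Siegel
fixed point of a $1$-hyperbolic structurally finite entire function of type
$(p,q)$, $p\ge1$, is a Brjuno number. We compose the function with rational maps
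whose poles lie in the Fatou set, and reach Yoccoz's theorem on quadratic
polynomials by classical function theory alone. The proof applies whenever there
are finitely many singular values and at most one of them is free. In particular
it removes the restriction $p\ge 1$, and settles the case of $\lambda(e^z-1)$,
which Okuyama posed as a problem.
\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{singular values} of an entire function are its critical values and its
finite asymptotic values. All entire functions in this paper are assumed not to
be affine. The following class was introduced by Taniguchi; we take his
topological characterization of it (see \cite[Theorem 1.1]{O05}) as the
definition.

\begin{definition}[structural finiteness]
An entire function is \emph{structurally finite of type} $(p,q)$ if it has $p$
critical points, counted with multiplicity, and its inverse has $q$
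transcendental singularities.
\end{definition}

Such a function has finitely many singular values, and we need nothing else
about its structure.

Let $\lambda=e^{2\pi i\alpha}$ with $\alpha$ irrational. A cycle with such a
multiplier is a \emph{Siegel cycle} if its first return map is linearizable, that
is, locally conformally conjugate to $w\mapsto\lambda w$. The Fatou components
containing the cycle are then called \emph{Siegel disks}. We call $\alpha$ a
\emph{Brjuno number} if the denominators $q_n$ of its continued fraction
convergents satisfy $\sum q_n^{-1}\log q_{n+1}<\infty$.

\begin{theorem}[Brjuno \cite{Br}]\label{th:brjuno}
If $\alpha$ is a Brjuno number, every holomorphic germ $\lambda z+O(z^2)$ is
linearizable.
\end{theorem}

\begin{theorem}[Yoccoz \cite{Y}]\label{th:yoccoz}
If $\lambda z+z^2$ is linearizable at $0$, then $\alpha$ is a Brjuno number.
\end{theorem}

Geyer \cite{G01} proved the analogue of Theorem \ref{th:yoccoz} for
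$\lambda ze^z$. Okuyama extended both results to the $1$-hyperbolic functions,
whose definition is recalled in Section \ref{sec:free}.

\begin{theorem}[Okuyama \cite{O05}]\label{th:okuyama}
Suppose that a $1$-hyperbolic structurally finite entire function of type $(p,q)$
has a Siegel fixed point with multiplier $\lambda$. If $p\ge1$, then $\alpha$ is a
Brjuno number. If $p=0$, then $E(z)=\lambda(e^z-1)$ is linearizable at $0$.
\end{theorem}

He asked whether $E$ can be linearizable only for Brjuno $\alpha$; we have not
found an answer in the literature. His proof goes through quasiconformal surgery,
the Teichm\"uller space of the function, $J$-stability and Hartogs' theorem, and
it refers to \cite{O01} for polynomials. More is now known about polynomials.
Geyer \cite{G19} treated a larger class using polynomial-like maps and
$J$-stability (see also Buff and Ch\'eritat \cite{BC}). Dudko, Luo and Zhang
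\cite{DLZ}, building on \cite{BCR}, have treated all polynomials by means of a
priori bounds for renormalization. These results do not cover transcendental
functions, and we use none of them.

We call a singular value \emph{free} if its orbit neither enters a Siegel disk nor
converges to an attracting cycle.

\begin{mainth}\label{main:free}
Let $f$ be an entire function with finitely many singular values, at most one of
which is free. If $f$ has a Siegel fixed point with multiplier $\lambda$, then
$\alpha$ is a Brjuno number.
\end{mainth}

\begin{mainth}\label{main:sf}
If a $1$-hyperbolic structurally finite entire function, of any type, has a Siegel
fixed point with multiplier $\lambda$, then $\alpha$ is a Brjuno number. The same
conclusion holds if $E$ is linearizable at $0$.
\end{mainth}

Main Theorem \ref{main:sf} contains Theorem \ref{th:okuyama}, whose second
assertion follows from it by Theorem \ref{th:brjuno}, and it answers Okuyama's
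question. The generalized Ma\~n\'e theorem of \cite{O05} is not needed, and we do
not reprove it.

Several ingredients of the proof are borrowed. Reaching the quadratic polynomial
as a rescaled limit of perturbations is the method of Il'yashenko, Yoccoz \cite{Y}
and P\'erez-Marco \cite{PM93}, and it is also the last step in \cite{O05,G19,BC}.
Estimating the coefficients of a linearization as polynomials in the parameter,
from bounds on a set of positive capacity, is an idea of P\'erez-Marco
\cite{PM01}. Yoccoz \cite{Y} expressed the radius of linearization at an
attracting point through the Koenigs coordinate of the critical point; see
\cite{G05} for transcendental maps and \cite{Ch} for cubic polynomials. Making
indifferent cycles attracting, while hiding the side effects in the Fatou set, is
Shishikura's idea \cite{Sh}, adapted to entire functions in \cite{EL}.

The simplification comes from two points. First, we let the perturbed maps have
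poles. The new critical values then lie near points of our choice, so no surgery is
needed to control them. Second, we never prove that the Siegel disk is stable. The
maximum principle gives one good parameter on each small circle, and by
Chebyshev's inequality for monic polynomials this is enough.

Section \ref{sec:free} contains the definitions, a counting theorem for Siegel
points, and two lemmas on linearization. The perturbation is constructed in
Section \ref{sec:perturb}, and the Main Theorems are proved in Section
\ref{sec:proof}. In Section \ref{sec:count} we deduce the counting theorem from the
same perturbation.

\section{Free singular values}\label{sec:free}

Let $f$ be an entire function whose set $S$ of singular values is finite. Then $f$
is a covering over $\bC-S$, of degree at least two. The orbit of a point includes
the point itself, and $\bD_s=\{|w|<s\}$.

\begin{definition}[captured and free points]
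A point is \emph{captured} if its orbit enters a Siegel disk or converges to an
attracting cycle, and \emph{free} otherwise. Superattracting cycles count as
attracting, and so does $\infty$ when $f$ is a polynomial.
\end{definition}

\begin{definition}[$1$-hyperbolicity \cite{O05}]
A structurally finite $f$ is \emph{$1$-hyperbolic} if the following hold.
\begin{enumerate}
\item Exactly one recurrent critical point or transcendental singularity
corresponds to an irrationally indifferent cycle. This means that its orbit
accumulates on the whole boundary of the Siegel disks of the cycle, or on the cycle
itself if it is not Siegel.
\item All other critical points and transcendental singularities lie in the Fatou
set.
\item No orbit of a singular value in the Fatou set accumulates on the Julia set.
\end{enumerate}
Here a transcendental singularity is located at its asymptotic value.
\end{definition}

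The next statement, a variant of the Fatou--Shishikura inequality, is proved in
Section \ref{sec:count}.

\begin{theorem}[counting theorem]\label{th:count}
The function $f$ has at least as many free singular values as Siegel fixed points.
If it has a Siegel fixed point and at most one free singular value, then it has no
other Siegel cycle.
\end{theorem}

Let $F$ be a holomorphic germ fixing $a$, whose multiplier $\mu$ is neither $0$ nor
a root of unity. There is a unique formal series
\[
 \psi_F(w)=a+w+\sum_{n\ge2}c_nw^n\qquad\text{with}\qquad
 F(\psi_F(w))=\psi_F(\mu w).
\]
We write $R(F)$ for its radius of convergence. Comparing coefficients shows:
\begin{itemize}
\item[$(*)$] $c_n$ is a polynomial in finitely many Taylor coefficients of $F$ at
$a$ and in the numbers $(\mu^k-\mu)^{-1}$, $2\le k\le n$.
\end{itemize}
By Koebe's growth theorem, the univalent functions $a+w+\sum c_nw^n$ on $\bD_s$
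form a normal family, and they differ from $a$ by at most $2s$ on $|w|=s/2$. Hence
they satisfy
\begin{equation}\label{eq:koebe}
 |c_n|\le4(2/s)^{n-1}.
\end{equation}
The following two lemmas are standard in substance.

\begin{lemma}\label{lem:fatou}
Let $F$ be meromorphic on $\bC$, not injective, and a covering over $\bC-\Sigma$,
where $\Sigma$ is finite. Let $a$ be a fixed point with $0<|\mu|<1$, and put
$R=R(F)$. Then $0<R<\infty$, the map $\psi_F$ is injective on $\bD_R$, and
$\psi_F(w)\in\Sigma$ for some $w$ with $|w|=|\mu|R$.
\end{lemma}

\begin{proof}
Koenigs' theorem gives $R>0$, and the functional equation holds on all of $\bD_R$.
If $\psi_F(w)=\psi_F(w')$, then $\psi_F(\mu^kw)=\psi_F(\mu^kw')$ for all $k$, so
$w=w'$. If $R$ were infinite, $\psi_F$ and hence $F$ would be affine.

Suppose that the last assertion fails. Then each point of the circle $|w|=R$ is the
center of a disk $B$ on which $w\mapsto\psi_F(\mu w)$ is holomorphic and omits
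$\Sigma$. Lift this map by $F$ so that the lift agrees with $\psi_F$ at one point of
$B\cap\bD_R$, and hence on all of this connected set. This continues $\psi_F$ across
every point of its circle of convergence, which is impossible.
\end{proof}

\begin{lemma}\label{lem:semi}
Let the maps $F_j$ be as in Lemma \ref{lem:fatou}, with a common fixed point $a$.
Suppose that $F_j\to F$ uniformly near $a$, where $F'(a)$ is neither $0$ nor a root
of unity.
\begin{enumerate}
\item If $R(F_j)\ge s$ for all $j$, then $R(F)\ge s$ and $\psi_{F_j}\to\psi_F$
locally uniformly on $\bD_s$.
\item If $\psi_F$ converges and is injective on $\bD_s$, and each $F_j$ maps
$U=\psi_F(\bD_s)$ injectively into itself, then $\liminf R(F_j)\ge s$.
\end{enumerate}
\end{lemma}

\begin{proof}
By $(*)$, $\psi_{F_j}\to\psi_F$ coefficientwise, so (i) follows by normality.

In (ii), the Schwarz lemma shows that $F_j^k\to a$ on $U$ as $k\to\infty$. The
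Koenigs coordinate $\phi_j=\lim_k F_j'(a)^{-k}(F_j^k-a)$ is therefore defined and
univalent on $U$, and near $a$ it is the inverse of $\psi_{F_j}$. The univalent maps
$\phi_j\circ\psi_F$ tend to the identity coefficientwise, hence locally uniformly on
$\bD_s$. So for $s'<s$ and large $j$ we have $\phi_j(U)\supset\bD_{s'}$, and
$\phi_j^{-1}$ extends $\psi_{F_j}$ to $\bD_{s'}$.
\end{proof}

\section{Perturbation with poles in the Fatou set}\label{sec:perturb}

Let $\cD$ be a nonempty finite collection of Siegel disks, permuted by $f$, which
includes every Siegel disk met by the orbit of a singular value. We take the origin
to be the center of one of them. For $\Delta\in\cD$, let
$\chi_\Delta\colon\bD_{R_\Delta}\to\Delta$ be the Riemann map sending $0$ to the
center with derivative $1$, and put $\Delta(r)=\chi_\Delta(\bD_{rR_\Delta})$ for
$0<r<1$. Then $f$ maps $\Delta(r)$ conformally onto $f(\Delta)(r)$. If $\Delta$ is
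invariant, then $\chi_\Delta=\psi_f$.

The function $f$ is injective on $\bigcup\cD$, but takes each value outside $S$ at
least twice. So uncountably many points outside $\bigcup\cD$ are mapped into
$\bigcup\cD$. Choose two of them, $b_1\ne b_2$, which lie on no orbit of a singular
value. Let $X$ be the finite set consisting of $b_1$, $b_2$ and the captured singular
values. Choose $r<r'<1$ so that every orbit which starts in $X$ and meets a disk
$\Delta\in\cD$ meets $\Delta(r)$.

Put $g_2(z)=z^2/(1-z/b_2)^2$. Given a rational function $g_1$ whose only pole on the
sphere is $b_1$, define
\[
 H_{\delta,t}=(\id+tg_2)\circ(\id-\delta g_1),\qquad
 F_{\delta,t}=H_{\delta,t}\circ f\qquad(\delta>0,\ t\in\bC).
\]
\emph{We allow $t\neq0$ only when $\cD$ consists of a single disk.}

\begin{proposition}[perturbation]\label{prop:perturb}
The function $g_1$ can be chosen with the following property. Let $\Delta\in\cD$ be
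invariant, with center $a$, and put $\rho=rR_\Delta$. Then there is $\epsilon>0$ such
that, for $0<\delta\le\epsilon$ and all allowed $t$ with $|t|\le\epsilon$:
\begin{enumerate}
\item $F=F_{\delta,t}$ fixes $a$ with a multiplier $\mu_\delta$ independent of $t$,
where $0<|\mu_\delta|<1$, and $R(F_{\delta,0})>\rho$;
\item if $R(F)\ge\rho$, then $\psi_F$ omits $b_2$, and there are a free singular value
$v$ of $f$ and a point $w$ such that
\[
 \psi_F(w)=H_{\delta,t}(v),\qquad |w|=|\mu_\delta|R(F).
\]
\end{enumerate}
\end{proposition}

We first construct $g_1$, and then locate the new critical values.

\begin{lemma}\label{lem:runge}
There is a rational function $g_1$, whose only pole is $b_1$ and which vanishes at the
centers of all $\Delta\in\cD$, such that for small $\delta>0$ the map $\id-\delta g_1$
sends each $\overline{\Delta(r')}$ injectively into $\Delta(r')$.
\end{lemma}

\begin{proof}
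The union $K$ of the disjoint closed Jordan domains $\overline{\Delta(r')}$ has
connected complement, and $b_1\notin K$. Define $\xi$ on $\bigcup\cD$ by
$\xi(\chi_\Delta(w))=w\chi_\Delta'(w)$. By Runge's theorem, $\xi$ is a uniform limit on
$K$ of polynomials in $1/(z-b_1)$. Since $\xi$ vanishes at the centers, we can make
these polynomials vanish there too, by subtracting Lagrange interpolation polynomials
which tend to $0$. Thus we find $g_1$ such that for each $\Delta$, with
$\chi=\chi_\Delta$ and $s=r'R_\Delta$,
\[
 \left|\frac{g_1(\chi(w))}{\chi'(w)}-w\right|\le\frac s2\qquad(|w|\le s).
\]
Then, uniformly for $|w|\le s$,
\[
 \chi^{-1}\bigl((\id-\delta g_1)(\chi(w))\bigr)
 =w-\delta\,\frac{g_1(\chi(w))}{\chi'(w)}+O(\delta^2).
\]
The modulus of this is at most $(1-\delta)s+\delta s/2+O(\delta^2)$, which is less than
$s$ for small $\delta$. Injectivity for small $\delta$ holds because $g_1$ is Lipschitz
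on $K$.
\end{proof}

\begin{lemma}\label{lem:critical}
As $(\delta,t)\to(0,0)$, we have $H_{\delta,t}-\id\to0$ uniformly outside each
neighborhood of $\{b_1,b_2\}$, and the finite critical values of $H_{\delta,t}$ tend to
$\{b_1,b_2\}$.
\end{lemma}

\begin{proof}
Both $g_i$ and $g_i'$ are bounded outside each neighborhood of $b_i$. This gives the
first assertion. A critical point $c$ of $\id+\tau g_i$ with finite critical value
satisfies $\tau g_i'(c)=-1$, so $c\to b_i$ as $\tau\to0$. The critical value is
$c-g_i(c)/g_i'(c)$, which also tends to $b_i$, because $g_i/g_i'$ vanishes at a pole of
$g_i$. Finally, a finite critical value of $H_{\delta,t}$ is either one of $\id+tg_2$,
or the image under $\id+tg_2$ of one of $\id-\delta g_1$. Since $\id+tg_2\to\id$
uniformly near $b_1$, the second assertion follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:perturb}]
Take $g_1$ from Lemma \ref{lem:runge}. Since $H_{\delta,t}$ fixes $\infty$, the
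meromorphic function $F_{\delta,t}$ is a covering over the complement in $\bC$ of
$H_{\delta,t}(S)$ and the critical values of $H_{\delta,t}$. It is not injective, so
Lemma \ref{lem:fatou} applies to it once $a$ is known to be attracting.

(i) For small $\delta$, the map $F_{\delta,0}$ fixes $a$ and sends
$\overline{\Delta(r')}$ injectively into $\Delta(r')$. So $0<|\mu_\delta|<1$ by the
Schwarz lemma, and Lemma \ref{lem:semi}(ii) gives
$\liminf_{\delta\to0}R(F_{\delta,0})\ge r'R_\Delta>\rho$. If $t\ne0$, then $a=0$, where
$\id+tg_2$ is tangent to the identity.

(ii) Suppose that this fails along a sequence $(\delta_j,t_j)\to(0,0)$. Write
$H_j,F_j,\psi_j,\mu_j$ for the corresponding objects, and $R_j\ge\rho$ for the radii. By
Lemma \ref{lem:fatou}, after passing to a subsequence, there are $w_j\in\bD_{R_j}$ such
that one of the following holds for all $j$:
\begin{itemize}
\item[(A)] $\psi_j(w_j)=b_2$;
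\item[(B)] $|w_j|=|\mu_j|R_j$, and $\psi_j(w_j)$ is a critical value of $H_j$ or the
image under $H_j$ of a captured singular value of $f$.
\end{itemize}
By Lemma \ref{lem:critical}, we may assume in both cases that $\psi_j(w_j)\to x\in X$.
By the choice of $b_1$ and $b_2$, none of $f(x),f^2(x),\dots$ is equal to either of them.
Hence, for each fixed $k$,
\begin{equation}\label{eq:orbit}
 \psi_j(\mu_j^kw_j)=F_j^k(\psi_j(w_j))\longrightarrow f^k(x)\qquad(j\to\infty).
\end{equation}

We claim that the orbit of $x$ meets $\Delta$. Otherwise it enters the interior of a
closed set $T\not\ni a$ such that $F_j(T)\subset T$ for large $j$. Indeed, if the orbit
enters another Siegel disk, then all $t_j$ are $0$, and by Lemma \ref{lem:runge} we can
take for $T$ the union of the sets $\overline{\Delta'(r')}$ with $\Delta'\in\cD$,
$\Delta'\ne\Delta$. If it converges to an attracting cycle, take a closed neighborhood
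$T$ of the cycle, inside its basin, with $f(T)$ at positive distance from $\bC-T$, and use
Lemma \ref{lem:critical}. (For the point $\infty$ of a polynomial, $T=\{|z|\ge L\}$ with
$L$ large.) By \eqref{eq:orbit}, for large $j$ the $F_j$-orbit of $\psi_j(w_j)$ enters $T$,
and so it stays there. But this orbit converges to $a$. This proves the claim.

By the choice of $r$, we now have $f^k(x)=\psi_f(\omega)$ for some $k$ and some
$\omega\in\bD_\rho$. By Lemma \ref{lem:semi}(i), $\psi_j\to\psi_f$ locally uniformly on
$\bD_\rho$. By \eqref{eq:orbit} and Hurwitz's theorem, $\psi_j$ takes the value
$\psi_j(\mu_j^kw_j)$ at a point tending to $\omega$. As $\psi_j$ is injective, this means
that $\mu_j^kw_j\to\omega$. Since $\mu_j\to f'(a)$ and $|f'(a)|=1$, the points $w_j$
converge to a point $\omega'\in\bD_\rho$, and $x=\psi_f(\omega')\in\Delta$. In case (A)
this contradicts $b_2\notin\Delta$. In case (B) it contradicts $\liminf|w_j|\ge\rho$.
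\end{proof}

\section{Proof of the Main Theorems}\label{sec:proof}

Let $f$ be as in Main Theorem \ref{main:free}, with the Siegel fixed point at the origin.
By Theorem \ref{th:count}, $f$ has exactly one free singular value $v$ and exactly one
Siegel disk $\Delta$. Let $\epsilon$ and $\rho$ be given by Proposition
\ref{prop:perturb} for $\cD=\{\Delta\}$. Since $v\notin\{b_1,b_2\}$, we may decrease
$\epsilon$ so that $H_{\delta,t}(v)$ is always finite.

Fix $\delta\in(0,\epsilon]$ and drop it from the notation. Thus
\[
 F_t=F_0+t\,g_2\circ F_0
\]
has multiplier $\mu=\mu_\delta$ at the origin and linearizing series
$\psi_t(w)=w+\sum c_n(t)w^n$, of radius $R(t)$. The point $v_t=H_{\delta,t}(v)$ is an
affine function of $t$.

\begin{lemma}\label{lem:circle}
For each $s\in[0,\epsilon]$ there is a $t$ with $|t|=s$ and $R(t)>\rho$.
\end{lemma}

\begin{proof}
We show that $M=\max(R,\rho)$ is continuous on $|t|\le\epsilon$ and subharmonic inside.
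As $M(0)>\rho$, the lemma then follows from the maximum principle.

By Lemma \ref{lem:semi}(i), $R$ is upper semicontinuous. So at a point where $R\le\rho$,
the function $M$ is continuous, and it satisfies the sub-mean inequality because it takes
its minimum there.

Suppose that $R(t_0)>\rho$, and put $W=\psi_{t_0}(\bD_{R(t_0)})$. The map $F_{t_0}$ sends
$W$ injectively into itself. It follows that $F_0$ omits $b_2$ and $\infty$ on $W$: for
$t_0\ne0$ because $F_{t_0}$ has no pole in $W$, and for $t_0=0$ because $b_2\notin W$ by
Proposition \ref{prop:perturb}(ii). Hence $F_t(z)$ is holomorphic in
$(t,z)\in\bC\times W$.

Let $|\mu|R(t_0)<\sigma<R(t_0)$ and $U=\psi_{t_0}(\bD_\sigma)$. Since
$F_{t_0}(\overline U)\subset U$, the map $F_t$ sends $U$ injectively into itself for $t$
near $t_0$. By Lemma \ref{lem:semi}(ii), and because $\sigma$ can be taken arbitrarily
close to $R(t_0)$, the function $R$ is continuous at $t_0$. For $t$ near $t_0$,
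Proposition \ref{prop:perturb}(ii) therefore gives $v_t=\psi_t(w(t))$ with
$|w(t)|=|\mu|R(t)$. In particular $v_{t_0}\in U$, so $v_t\in U$ for $t$ near $t_0$, and
\[
 w(t)=\lim_{k\to\infty}\mu^{-k}F_t^k(v_t).
\]
This is Koenigs' limit, which converges locally uniformly in the parameter (see
\cite[\S8]{Mi}). So $w(t)$ is holomorphic, and $M(t)=|w(t)/\mu|$ is subharmonic near
$t_0$.
\end{proof}

Let $w+\sum d_n(\mu)w^n$ be the linearizing series of $Q_\mu(z)=\mu z+\mu^2z^2$.

\begin{lemma}\label{lem:leading}
The function $c_n(t)$ is a polynomial of degree at most $n-1$, in which the coefficient of
$t^{n-1}$ is $d_n(\mu)$.
\end{lemma}

\begin{proof}
It is a polynomial by $(*)$. Since $g_2(F_0(z))=\mu^2z^2+O(z^3)$, the Taylor coefficients
of $tF_t(z/t)$ tend to those of $Q_\mu$ as $t\to\infty$. The linearizing series of
$tF_t(z/t)$ is $t\psi_t(w/t)$. So $t^{1-n}c_n(t)\to d_n(\mu)$, again by $(*)$.
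\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main:free}]
Let $n\ge2$, and suppose that $d_n(\mu)\ne0$. If $\tau_1,\dots,\tau_{n-1}$ are the roots of
$c_n$, then
\[
 |c_n(t)|\ge|d_n(\mu)|\prod_{i=1}^{n-1}\bigl||t|-|\tau_i|\bigr|.
\]
By Chebyshev's inequality, a monic polynomial of degree $n-1$ has modulus at least
$2(\epsilon/4)^{n-1}$ at some point of $[0,\epsilon]$. Let $s$ be such a point for
$\prod(s-|\tau_i|)$, and let $t$ be given by Lemma \ref{lem:circle}. Since $\psi_t$ is
univalent on $\bD_\rho$, \eqref{eq:koebe} yields
\[
 2(\epsilon/4)^{n-1}|d_n(\mu)|\le|c_n(t)|\le4(2/\rho)^{n-1}.
\]
Thus, whether or not $d_n(\mu)$ vanishes,
\[
 |d_n(\mu_\delta)|\le2\left(\frac{8}{\epsilon\rho}\right)^{n-1}.
\]
The right-hand side does not depend on $\delta$. As $\delta\to0$ we have
$\mu_\delta\to\lambda$, so by $(*)$ the same bound holds for $d_n(\lambda)$. Hence
$Q_\lambda$ is linearizable at $0$. It is linearly conjugate to $\lambda z+z^2$, so $\alpha$
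is a Brjuno number by Theorem \ref{th:yoccoz}.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main:sf}]
Let $f$ be $1$-hyperbolic. By conditions (i) and (ii) of the definition, all singular values
but at most one lie in the Fatou set. For an entire function with finitely many singular
values, every orbit in the Fatou set enters an attracting basin, a parabolic basin or a
Siegel disk \cite{Su,GK,EL}. Condition (iii) excludes parabolic basins for the orbits of
singular values. So at most one singular value is free, and Main Theorem \ref{main:free}
applies. It also applies to $E$, whose only singular value is $-\lambda$.
\end{proof}

\section{Proof of the counting theorem}\label{sec:count}

\begin{proof}[Proof of Theorem \ref{th:count}]
Let $a_1,\dots,a_m$ be distinct Siegel fixed points of $f$, and include their disks in $\cD$.
Apply Proposition \ref{prop:perturb} to each of these disks, with $t=0$ and one sufficiently
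small $\delta$. For each $i$ we obtain a free singular value $v_i$ such that the
$F_{\delta,0}$-orbit of $H_{\delta,0}(v_i)$ converges to $a_i$. The $v_i$ are therefore
distinct, which proves the first assertion.

Now suppose that $f$ has at most one free singular value, a Siegel fixed point, and another
Siegel cycle, of period $n$. Then $f^n$ has at least $n+1$ Siegel fixed points. Its singular
values lie in $S\cup f(S)\cup\dots\cup f^{n-1}(S)$, and all points on the orbit of a point
captured for $f$ are captured for $f^n$. So $f^n$ has at most $n$ free singular values. This
contradicts the first assertion, applied to $f^n$.
\end{proof}

\end{document}
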